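\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Sparse Orbit Recovery via Thresholded Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm named \emph{SParse Orbit Recovery by Thresholding} (SPORT) is developed for reconstructing a signal from its second moment under the action of a compact group. This task underlies multi-reference alignment and Kam's approach to cryo-electron microscopy (cryo-EM). Sparsity in a generic basis is known to make the solution unique, but whether the solution can be found in polynomial time has remained open. SPORT has two stages. The first screens the diagonal of the second moment and computes an eigenvector on the retained coordinates. The second refines this vector by hard thresholding iterations. Let $D$ be the number of linearly independent quadratic invariants of the action. For every compact group acting orthogonally on $\R^n$, SPORT recovers any fixed signal that is $k$-sparse in a Haar-random basis, provided that $k\le c\sqrt D/\log n$. It converges linearly, needs no lower bound on the nonzero entries, and uses a number of observations proportional to $\sigma^4$ at high noise level $\sigma$. Conversely, polynomials of degree $q$ cannot even detect the signal once $k\gg q^8(\sqrt D+D/\sqrt n)$. Whenever $D=O(n)$, the computational threshold is therefore $\sqrt D$ up to logarithmic factors, with hardness understood in the low-degree sense. In the standard cryo-EM model this threshold is $\sqrt n$, whereas uniqueness persists up to about $n/3$.
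\end{abstract}

\section{Introduction}

Several imaging techniques observe many noisy copies of an object, each transformed by an unknown element of a group. The transformations are shifts in multi-reference alignment and three-dimensional rotations in cryo-EM and subtomogram averaging. At high noise they cannot be estimated individually, and the object has to be inferred from invariant moments. The second moment can be estimated from a number of observations proportional to $\sigma^4$, but it determines the object only up to a collection of unknown orthogonal or unitary matrices \cite{kam,be}. An unstructured object requires the third moment, and hence at least order $\sigma^6$ observations \cite{pwbrs,bbk}. It is therefore important to know when prior information makes the second moment sufficient.

Earlier work on this question is of two kinds. The first is information-theoretic. Bendory and Edidin \cite{be} showed, for general compact groups, that sparsity in a generic basis removes the ambiguity. In their cryo-EM model, roughly a third of the coefficients may be nonzero. Sharper results for cyclic groups, extensions to semi-algebraic priors, and stability estimates followed \cite{es,bdes,abde}. The statistical rate $\sigma^4$ for sparse signals under cyclic shifts was studied in \cite{gr}. None of these results provides an efficient method.

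The second kind is algorithmic. Projection methods have been proposed for general groups without recovery guarantees \cite{bkkms,be2}, and experiments with cyclic shifts suggest that their cost grows exponentially with the sparsity \cite{bms}. Guarantees are available for particular actions and signal models, such as random supports under shifts \cite{joh} and generic point masses under rotations \cite{bkkms}. They are also available for measurement models with independent Gaussian vectors \cite{njs,clm,sparta,jh,cm} or independent random projections \cite{lgw}. To our knowledge, no polynomial-time guarantee was known for general groups in the setting of \cite{be}, and the sparsity level up to which one can be expected had not been identified.

We address both questions, starting from the idea behind sparse truncated amplitude flow (SPARTA) of Wang, Zhang, Giannakis, Ak\c{c}akaya and Chen \cite{sparta}. In that method, one quadratic statistic per coordinate exposes the large entries of the signal. An eigenvector restricted to those entries gives a starting point, which hard thresholding then refines. We observe that the statistic of \cite{sparta} is the diagonal of the second moment for the group of sign changes, so it has a meaning for every group. Its analysis has to be replaced, since a general action has no independent scalar measurements and no signs to estimate. The replacement is an inequality for invariant matrices (Lemma~\ref{le:nu}), which shows that the single number $D$ controls both stages. We then prove a lower bound governed by the same number, using the fact that the invariants of the ambiguity group are generated by $D$ quadratic forms.

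Section~\ref{sec:prob} formulates the problem, and Section~\ref{sec:alg} describes the algorithm. The results are stated in Section~\ref{sec:main} and specialized in Section~\ref{sec:ex}. Sections~\ref{sec:pf1} and~\ref{sec:pf2} contain the proofs, and Section~\ref{sec:con} concludes. Standard tools are collected in the Appendix.

As for notation, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. The Frobenius norm of a matrix or tensor is $\|\cdot\|_F$, with inner product $\ip{\cdot}{\cdot}$. The $L^p$ norm of a random variable is $\|\cdot\|_{L^p}$. We write $\dist(z,x)=\min\{\|z-x\|,\|z+x\|\}$. The operator $\mathcal H_k$ keeps $k$ entries of largest magnitude and zeroes the others. The letters $C,c$ denote positive absolute constants, which never depend on the group. Throughout, $n\ge3$.

\section{Sparse Orbit Recovery}\label{sec:prob}

Let $\rho:G\to O(n)$ be a continuous representation of a compact group with Haar probability measure $dg$. The object is $f=Ux$, where $U\in O(n)$ is a known basis and $x$ has at most $k$ nonzero entries. We normalize $\|x\|=1$, since the algorithm below is scale equivariant. The observations are
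\begin{equation}\label{eq:model}
y_i=\rho(g_i)f+\sigma\xi_i,\qquad \xi_i\sim\mathcal N(0,I_n)\ \text{i.i.d.},\qquad 1\le i\le m,
\end{equation}
with unknown $g_i\in G$. The second moment of the orbit of $f$ is
\begin{equation}\label{eq:M}
M=M(f):=\cP(ff^\top),\qquad \cP(Z):=\int_G\rho(g)Z\rho(g)^\top dg .
\end{equation}
On symmetric matrices, $\cP$ is the orthogonal projection onto the space $\cA$ of symmetric matrices that commute with $\rho(G)$. We define
\[
D:=\dim\cA .
\]
The quadratic invariants of the action are the forms $f^\top Bf$ with $B\in\cA$, and knowing $M$ is equivalent to knowing their values.

More concretely, decompose $\R^n$ into inequivalent irreducible representations, the $\ell$-th occurring $R_\ell$ times. Each irreducible space is $\mathbb F_\ell^{N_\ell}$, where $\mathbb F_\ell$ is the real, complex or quaternion algebra according to its type. Then $f$ becomes a list of $N_\ell\times R_\ell$ matrices $X_\ell$, and $M$ encodes the Gram matrices $X_\ell^*X_\ell$. The $\ell$-th block contributes $R_\ell(R_\ell+1)/2$, $R_\ell^2$ or $R_\ell(2R_\ell-1)$ to $D$, respectively. The second moment is unchanged by the \emph{ambiguity group}
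\begin{equation}\label{eq:H}
H:=\prod_\ell H_\ell,\qquad H_\ell=O(N_\ell),\ U(N_\ell)\ \text{or}\ Sp(N_\ell),
\end{equation}
which acts by left multiplication on the $X_\ell$.

Our goal is to recover $\pm x$ from $U$ and an estimate $\hat M$ of $M$. We model a generic basis by drawing $U$ from Haar measure on $O(n)$. The representation is assumed to be given in the decomposed form above, so that $\cP$ can be applied in polynomial time. Running times count real arithmetic operations.

\section{Algorithm: Sparse Orbit Recovery by Thresholding}\label{sec:alg}

Let $\cP_0(Z)=\cP(Z)-(\tr Z/n)I$ be the projection onto the traceless part of $\cA$. For $D\ge2$ define
\begin{equation}\label{eq:Psi}
\alpha:=\frac{D-1}{n(n+1)/2-1},\qquad \Psi(Z):=\frac1\alpha\,U^\top\cP_0(UZU^\top)U .
\end{equation}
The operator $\Psi$ is self-adjoint on symmetric matrices. Its mean commutes with conjugation by $O(n)$, which acts irreducibly on traceless symmetric matrices. Schur's lemma and a comparison of traces give
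\begin{equation}\label{eq:mean}
\E\,\Psi(Z)=Z-(\tr Z/n)I .
\end{equation}
The algorithm works with the back-projected data
\begin{equation}\label{eq:Y}
Y:=\frac1\alpha U^\top\cP_0(\hat M)U=\Psi(xx^\top)+E,\qquad E:=\frac1\alpha U^\top\cP_0(\hat M-M)U .
\end{equation}

\subsection{Sparse Second-moment Initialization}

\subsubsection{Support screening}
By \eqref{eq:mean}, in the absence of noise $Y_{jj}$ has mean $x_j^2-1/n$. Its fluctuations will be shown to have order $1/\sqrt D$, up to a logarithm, off the support. We therefore retain the set $\hat S$ of the $k$ largest diagonal entries. When $G=\{\pm1\}^n$ acts by sign changes, this ranks the coordinates by $\sum_i f_i^2U_{ij}^2$, which is the rule of \cite{sparta}; see also \cite{jl,njs,clm}. The set $\hat S$ may miss small entries. As in \cite{jh}, it is enough that they carry little energy.

\subsubsection{Restricted eigenvector}
The full matrix $Y$ is far from $xx^\top$ in general, but all its small principal submatrices are close to those of $xx^\top$. The leading eigenpair of $Y_{\hat S\hat S}$ thus provides a starting point.

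\subsection{Thresholded Refinement Stage}

The vector $(Y-\Psi(zz^\top))z$ is a descent direction for the misfit $\|\cP_0(\hat M-Uzz^\top U^\top)\|_F^2$. We precondition it by
\[
J_z:=I-\frac{zz^\top}{2\|z\|^2},
\]
as in Riemannian methods for phase retrieval \cite{cw}, and apply hard thresholding \cite{bd,sparta}. Unlike the amplitude iteration of \cite{sparta}, this step does not estimate the missing element of $H$.

\begin{algorithm}[t]
\caption{SParse Orbit Recovery by Thresholding (SPORT)}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} basis $U$, symmetric estimate $\hat M$, sparsity $k$, iteration count $T$.
\STATE {\bfseries Screen:} form $Y$ by \eqref{eq:Y}, and let $\hat S$ index its $k$ largest diagonal entries.
\STATE {\bfseries Initialize:} compute the largest eigenvalue $\lambda$ of $Y_{\hat S\hat S}$ and a unit eigenvector $v$. Pad $\sqrt{\max\{\lambda,0\}}\,v$ with zeros to obtain $z^0\in\R^n$.
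\STATE {\bfseries Refine:} for $t=0,\dots,T-1$, with $z=z^t$, set
\[
z^{t+1}=\mathcal H_k\Big(z+\frac{J_z\big(Y-\Psi(zz^\top)\big)z}{\|z\|^2}\Big).
\]
\STATE {\bfseries Output:} $z^T$.
\end{algorithmic}
\end{algorithm}

\section{Main Results}\label{sec:main}

Let $\cZ$ be the set of symmetric matrices of unit Frobenius norm and rank at most $4$ that are supported on $S\times S$ for some $S$ with $|S|\le3k$. The error in $\hat M$ is measured by
\[
\eta:=\sup_{Z\in\cZ}|\ip ZE|,\qquad \eta_\infty:=\max_j|E_{jj}|\le\eta .
\]

\begin{theorem}[\bf Exact and stable recovery]\label{thm:up}
There is an absolute constant $c>0$ with the following property. Let any compact group act orthogonally on $\R^n$, let
\begin{equation}\label{eq:k}
1\le k\le c\,\sqrt D/\log n,
\end{equation}
and fix a $k$-sparse unit vector $x$. With probability at least $1-n^{-2}$ over $U$, for every input $\hat M$ with $\eta_\infty\le10^{-5}/k$ and $\eta\le1/200$, the iterates of SPORT satisfy
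\begin{equation}\label{eq:rate}
\dist(z^t,x)\le\frac{2^{-t}}{10}+6\eta,\qquad t=0,1,\dots
\end{equation}
On the same event, $\eta\le 2(n/\sqrt D)\|\hat M-M\|_F$ for every $\hat M$. In particular, $z^t\to\pm x$ when $\hat M=M$.
\end{theorem}

\begin{corollary}[\bf Sample complexity]\label{cor}
Assume \eqref{eq:k}, and let $0<\epsilon<1$. In model \eqref{eq:model}, let the $g_i$ be arbitrary, with the noise independent of them and of $U$. If
\[
m\ge C\Big[\frac{n^2}{D}(\sigma^2+\sigma^4)\Big(k^2+\frac{k}{\epsilon^2}\Big)+k\Big]\log n,
\]
then SPORT with $\hat M=\frac1m\sum_iy_iy_i^\top$ and $T=\lceil\log_2(1/\epsilon)\rceil$ achieves $\dist(z^T,x)\le\epsilon$ with probability at least $1-2n^{-2}$.
\end{corollary}

For the converse we use the following signal distributions. Given $1\le k\le n$, split the coordinates into $k$ groups of sizes $n_1,\dots,n_k\le2n/k$. Put $x=v_1+\dots+v_k$, where the $v_i$ are independent and symmetrically distributed, $v_i$ is supported on group $i$, and
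\begin{equation}\label{eq:prior}
\|v_i\|^2=n_i/n\ \text{ almost surely},\qquad \E\,v_iv_i^\top=I_{\text{group }i}/n .
\end{equation}
For example, a random signed coordinate in each group gives a $k$-sparse unit vector. A uniform direction in a random coordinate plane of each group gives a $2k$-sparse unit vector with continuous entries. Consider two laws of $(U,M)$, with $U$ Haar distributed under both:
\[
\mathbb P:\ M=M(Ux),\qquad\qquad \mathbb Q:\ M=M(f).
\]
Here $x$ follows \eqref{eq:prior}, $f$ is uniform on the unit sphere, and both are independent of $U$.

\begin{theorem}[\bf Low-degree barrier]\label{thm:low}
Let any compact group act orthogonally on $\R^n$, and put
\[
\tau:=\frac{\sqrt D+D/\sqrt n}{k}.
\]
Let $q\ge1$ satisfy $64q^8\tau\le1$. Let $\varphi(U,M)\in L^2(\mathbb Q)$ be a polynomial of degree at most $q$ in the entries of $U$, whose coefficients are arbitrary measurable functions of $M$. Then
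\[
|\E_{\mathbb P}\varphi-\E_{\mathbb Q}\varphi|\le23\,q^8\tau\sqrt{\operatorname{Var}_{\mathbb Q}\varphi}.
\]
\end{theorem}

The next statement transfers any barrier for the second moment to the raw observations. It is an instance of the moment-matching argument of \cite{bnr,bbk}, and is included for completeness.

\begin{proposition}\label{prop}
Let $\sigma\ge1$, let the $g_i$ be i.i.d.\ Haar, and let $x$ have a symmetric law on the unit sphere. Suppose that an estimator attains $\dist(\hat x,x)\le\epsilon$ with probability $\pi$ from $U$ and $m$ observations \eqref{eq:model}. Then it does so with probability at least $\pi-\sqrt{m/\sigma^6}$ when run on $m$ observations simulated from $M$ alone.
\end{proposition}

\begin{remark}
SPORT needs one $k\times k$ eigendecomposition and $O(\log(1/\epsilon))$ applications of $\Psi$, each costing $O(n^3+Dn^2)$ operations. Neither $\sigma$ nor the distribution of the $g_i$ has to be known.
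\end{remark}

\begin{remark}
When $D=O(n)$, Theorem~\ref{thm:up} applies up to $k\approx\sqrt D/\log n$, and Theorem~\ref{thm:low} excludes all polylogarithmic degrees once $k$ exceeds $\sqrt D$ by a superpolylogarithmic factor. A gap of $n^{\gamma}$ excludes degree $n^{\gamma/9}$. Testing is no harder than recovery here. For the discrete example above and $D\ge2$, almost surely no admissible $x$ reproduces $M$ under $\mathbb Q$, so an estimate can be rounded and checked.
\end{remark}

\begin{remark}
Theorem~\ref{thm:low} is an unconditional statement about polynomials. Its reading as a barrier for all efficient noise-tolerant algorithms rests on the low-degree heuristic \cite{kwb}, which lattice methods can defeat on exact data \cite{szb}. Under that heuristic, Proposition~\ref{prop} says that efficient methods need order $\sigma^6$ observations above the threshold, while Corollary~\ref{cor} gives $\sigma^4$ below it. Related low-degree bounds are known for Gaussian sparse phase retrieval \cite{av} and planted sparse vectors \cite{mw}. Spherical harmonics were used for lower bounds in single-index models in \cite{jkms}.
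\end{remark}

\section{Examples}\label{sec:ex}

Table~\ref{tab} specializes the two theorems. The first row includes multi-reference alignment under cyclic shifts, where $D=\lfloor n/2\rfloor+1$. The third row is the cryo-EM model of \cite{be}. There a volume is expanded in spherical harmonics of degree at most $L$ on $R$ radial shells, so that $n=R(L+1)^2$ and $D=(L+1)R(R+1)/2$. The smallest number of shells considered in \cite{be}, $R=2L+1$, gives exactly $D=n$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Action & $D$ & SPORT succeeds & Low degree fails\\ \hline
Regular representation of a finite group & $\asymp n$ & $k\lesssim n^{1/2}$ & $k\gg n^{1/2}$\\
$SO(3)$, band-limited functions on a sphere & $n^{1/2}$ & $k\lesssim n^{1/4}$ & $k\gg n^{1/4}$\\
$SO(3)$, volumes with $R\asymp L$ & $\asymp n$ & $k\lesssim n^{1/2}$ & $k\gg n^{1/2}$\\
$SO(2)$, images with $R\asymp L$ & $\asymp n^{3/2}$ & $k\lesssim n^{3/4}$ & no bound\\ \hline
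\end{tabular}
\caption{Sparsity thresholds, with logarithmic factors omitted.}\label{tab}
\end{table}

Cryo-EM images also involve a tomographic projection. For uniform viewing directions, their second moment yields the Gram matrices $X_\ell^*X_\ell$ \cite{kam,be}, and both theorems apply to these data. Corollary~\ref{cor} concerns the unprojected model \eqref{eq:model}.

The last row shows what is left open when $D\gg n$. There $M$ has low rank $p$. Given $f$, the range of $U^\top MU$ is a uniformly random $p$-dimensional subspace containing $x$, so algorithms for planted sparse vectors become available \cite{hsss,mw}. For the random signals treated in \cite{mw} they work up to $k\approx n^{3/2}/p$, which in this example is the scale $D/\sqrt n$. We therefore do not claim that SPORT is optimal for $D\gg n$. This reduction is of no use when $M$ has full rank, as in the first two rows.

\section{Proof of Theorem~\ref{thm:up}}\label{sec:pf1}

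We take $c$ in \eqref{eq:k} sufficiently small. Since $k\ge1$ and $D\le n^2$, both $D$ and $n$ then exceed any prescribed constant, and
\begin{equation}\label{eq:alpha}
D/n^2\le\alpha\le2D/n^2 .
\end{equation}
We repeatedly use Markov's inequality in the form $\Pr(|X|>e\|X\|_{L^p})\le e^{-p}$. All the information needed about the group is contained in the first lemma.

\begin{lemma}\label{le:nu}
The function $\nu(f):=\|M(f)\|^{1/2}$ is a seminorm with $\nu(f)\le\|f\|$, and
\begin{equation}\label{eq:key}
\|Bf\|\le\nu(f)\|B\|_F\qquad\text{for all }B\in\cA .
\end{equation}
If $f$ is uniform on the unit sphere, then $\|\nu(f)\|_{L^p}\le CD^{1/4}/\sqrt n$ for $2\le p\le\sqrt D$.
\end{lemma}

\begin{proof}
The first claim follows from $\nu(f)=\sup_{\|u\|=1}(\int\ip u{\rho(g)f}^2dg)^{1/2}$. If $B\in\cA$, then $B^2$ is a positive semidefinite member of $\cA$. Hence
\[
\|Bf\|^2=\ip{B^2}{ff^\top}=\ip{B^2}{M(f)}\le\tr(B^2)\,\|M(f)\|,
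\]
which is \eqref{eq:key}. For uniform $f$, \eqref{eq:mean} gives $\E\|\cP_0(ff^\top)\|_F^2=\alpha(1-1/n)$. Therefore
\[
\E\,\nu(f)^2\le\frac1n+\E\|\cP_0(ff^\top)\|_F\le\frac1n+\sqrt\alpha\le\frac{3\sqrt D}{n}.
\]
Since $\nu$ is $1$-Lipschitz, Lemma~\ref{le:mom} gives $\|\nu-\E\nu\|_{L^p}\le C\sqrt{p/n}$. The last claim follows.
\end{proof}

\begin{lemma}\label{le:rip}
With probability at least $1-n^{-4}$,
\begin{equation}\label{eq:rip}
|\ip Z{\Psi(Z)}-1|\le1/100\qquad\text{for all }Z\in\cZ .
\end{equation}
On this event, any symmetric $Z,Z'$ of rank at most $2$ that are supported on a common set $S\times S$ with $|S|\le3k$ satisfy
\begin{equation}\label{eq:pol}
|\ip{Z'}{\Psi(Z)-Z}|\le\|Z\|_F\|Z'\|_F/100 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $Z=\sum_{i=1}^4\lambda_iz_iz_i^\top\in\cZ$, with orthonormal $z_i$ and $\sum_i\lambda_i^2=1$. Put
\[
F_Z(U):=\alpha^{-1/2}\|\cP_0(UZU^\top)\|_F,\qquad\text{so that}\qquad F_Z^2=\ip Z{\Psi(Z)} .
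\]
For $B\in\cA$ we have $\ip B{ff^\top-f'f'^\top}=(f-f')^\top B(f+f')$. Taking the supremum over traceless $B\in\cA$ with $\|B\|_F=1$ and using \eqref{eq:key} gives
\[
\|\cP_0(ff^\top-f'f'^\top)\|_F\le\nu(f+f')\|f-f'\| .
\]
Apply this to $f=Uz_i$ and $f'=U'z_i$, and sum using the Cauchy--Schwarz inequality:
\[
|F_Z(U)-F_Z(U')|\le\alpha^{-1/2}\max_i\nu(Uz_i+U'z_i)\,\|U-U'\|_F .
\]
Thus $|\nabla F_Z|\le2\alpha^{-1/2}\max_i\nu(Uz_i)$. Lemmas~\ref{le:nu} and~\ref{le:mom} and \eqref{eq:alpha} yield, for $2\le p\le\sqrt D$,
\[
\|F_Z-\E F_Z\|_{L^p}\le C\sqrt{\frac pn}\cdot\frac n{\sqrt D}\cdot\frac{D^{1/4}}{\sqrt n}=C\sqrt{p/\sqrt D}.
\]
By \eqref{eq:mean}, $\E F_Z^2=1-(\tr Z)^2/n\in[1-4/n,1]$. The case $p=2$ therefore gives $|\E F_Z-1|\le CD^{-1/4}$, and so $\|F_Z-1\|_{L^p}\le C(p/\sqrt D)^{1/2}$. Choosing $p=c_1\sqrt D$ with $c_1$ a small absolute constant, we obtain
\[
\Pr(|F_Z-1|>10^{-3})\le e^{-c_1\sqrt D}.
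\]

By \eqref{eq:k} and a union bound, $|F_Z-1|\le10^{-3}$ holds on the whole net of Lemma~\ref{le:net} with probability at least $1-n^{Ck}e^{-c_1\sqrt D}\ge1-n^{-4}$. The map $Z\mapsto F_Z$ extends to a seminorm. Hence $b:=\sup_{\cZ}F_Z$ satisfies $b\le1.001+0.002b$, so $b\le1.004$. Likewise $\inf_\cZ F_Z\ge0.999-0.002b\ge0.996$. Squaring gives \eqref{eq:rip}. For \eqref{eq:pol}, normalize $Z$ and $Z'$, apply \eqref{eq:rip} to $Z\pm Z'$, and polarize.
\end{proof}

The next lemma is the counterpart of the separation estimate behind SPARTA. Set $\theta:=10^{-5}/k$.

\begin{lemma}\label{le:diag}
With probability at least $1-3n^{-3}$ there is a number $\beta\ge1/2$ such that
\begin{equation}\label{eq:diag}
\big|\Psi(xx^\top)_{jj}-\beta x_j^2\big|\le2|x_j|\sqrt\theta+\theta\qquad\text{for all }j .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=Ux$, $M_0=\cP_0(ff^\top)$, and $\beta=f^\top M_0f/\alpha=\|M_0\|_F^2/\alpha$. By Lemmas~\ref{le:nu} and~\ref{le:rip}, with probability at least $1-2n^{-4}$,
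\[
|\beta-1|\le1/100\qquad\text{and}\qquad\nu(f)\le CD^{1/4}/\sqrt n .
\]
These conditions depend on $f$ only. Condition on such an $f$, and fix $j$. Then $Ue_j=x_jf+(1-x_j^2)^{1/2}w$, where $w$ is uniform on the unit sphere of $f^\perp$. Consequently
\begin{equation}\label{eq:exp}
\Psi(xx^\top)_{jj}=\beta x_j^2+2x_j(1-x_j^2)^{1/2}\,\frac{w^\top M_0f}{\alpha}+(1-x_j^2)\frac{w^\top M_0w}{\alpha}.
\end{equation}
Take $p=4\log n$. The linear form $w^\top M_0f$ has mean zero. Lemma~\ref{le:mom}, followed by \eqref{eq:key} with $B=M_0$, gives
\[
\frac{\|w^\top M_0f\|_{L^p}}\alpha\le\frac{C\sqrt{p/n}\;\nu(f)\|M_0\|_F}{\alpha}\le C\sqrt{p/\sqrt D}.
\]
Since $\tr M_0=0$, the quadratic form $w^\top M_0w$ has mean $-\alpha\beta/(n-1)$. Its gradient has norm at most $2\|M_0w\|$. The function $\|M_0w\|$ is $\|M_0\|$-Lipschitz and has mean at most $\|M_0\|_F/\sqrt{n-1}$. Two applications of Lemma~\ref{le:mom} give $\big\|\,\|M_0w\|\,\big\|_{L^p}\le C\sqrt{p/n}\,\|M_0\|_F$, and then
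\[
\frac{\|w^\top M_0w\|_{L^p}}\alpha\le\frac2{n-1}+\frac{Cp\|M_0\|_F}{n\alpha}\le\frac{Cp}{\sqrt D}.
\]
By \eqref{eq:k}, $p/\sqrt D$ is an arbitrarily small multiple of $\theta$. The two fractions in \eqref{eq:exp} are therefore at most $\sqrt\theta$ and $\theta$ in modulus, except with probability $2n^{-4}$. A union bound over $j$ finishes the proof.
\end{proof}

The remaining two lemmas are deterministic. Both assume \eqref{eq:rip}, \eqref{eq:diag}, $\eta_\infty\le\theta$ and $\eta\le1/200$.

\begin{lemma}\label{le:init}
The initialization satisfies $\dist(z^0,x)\le1/10$.
\end{lemma}

\begin{proof}
If $x_j=0$, then $Y_{jj}\le2\theta$. If $x_j^2\ge36\theta$, then
\[
Y_{jj}\ge x_j^2/2-2|x_j|\sqrt\theta-2\theta\ge4\theta .
\]
At most $k$ diagonal entries exceed $2\theta$, so $\hat S$ contains every $j$ with $x_j^2\ge36\theta$. Let $x'$ be $x$ with the entries outside $\hat S$ set to zero. Then $\|x-x'\|\le\sqrt{36k\theta}\le0.02$.

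For a unit vector $u$ supported on $\hat S$, \eqref{eq:pol} gives $|u^\top(Y-xx^\top)u|\le0.01+\eta\le0.015$. Thus $Y_{\hat S\hat S}$ is within $0.015$ of $x'x'^\top$ in operator norm. By Weyl's inequality, $\lambda>0$ and all other eigenvalues lie in $[-0.015,0.015]$. Hence $\|z^0(z^0)^\top-x'x'^\top\|\le0.03$.

Choose the sign of $z^0$ so that $\ip{z^0}{x'}\ge0$, and put $a=z^0+x'$ and $b=z^0-x'$. The difference of outer products above equals $(ab^\top+ba^\top)/2$, whose operator norm is at least $\|a\|\|b\|/2$. As $\|a\|\ge\|x'\|\ge0.98$, we get $\|b\|\le0.062$. So $\dist(z^0,x)\le0.082$.
\end{proof}

\begin{lemma}\label{le:step}
If $z$ is $k$-sparse and $\|z-x\|\le1/10$, then the next iterate $z^+$ satisfies
\[
\|z^+-x\|\le\tfrac12\|z-x\|+3\eta .
\]
\end{lemma}

\begin{proof}
Let $h=x-z$ and $\Delta=xx^\top-zz^\top=zh^\top+hz^\top+hh^\top$. Let $d$ be the vector to which $\mathcal H_k$ is applied. Direct multiplication gives $J_z\Delta z=\|z\|^2h+(h^\top z)J_zh$. Since $Y-\Psi(zz^\top)=\Psi(\Delta)+E$,
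\begin{equation}\label{eq:d}
d-x=\frac{(h^\top z)J_zh}{\|z\|^2}+\frac{J_z\big(\Psi(\Delta)-\Delta+E\big)z}{\|z\|^2}.
\end{equation}
Let $\Theta=\supp x\cup\supp z^+$. The vector $z^+$ is a best $k$-sparse approximation of $d_\Theta$, so $\|z^+-x\|\le2\|(d-x)_\Theta\|$.

Let $u$ be a unit vector supported on $\Theta$. Since $\|J_z\|\le1$, the symmetric part $Z'$ of $(J_zu)z^\top$ has rank at most $2$ and Frobenius norm at most $\|z\|$. Both $Z'$ and $\Delta$ are supported on the set $\Theta\cup\supp z$, which has size at most $3k$. Moreover $\|\Delta\|_F\le\|x+z\|\|h\|\le2.1\|h\|$ and $\|z\|\ge0.9$. Taking the inner product of \eqref{eq:d} with $u$ and using \eqref{eq:pol}, we obtain
\[
\|z^+-x\|\le\frac2{0.9}\big(\|h\|^2+0.021\|h\|+\eta\big)\le\tfrac12\|h\|+3\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
The events of Lemmas~\ref{le:rip} and~\ref{le:diag} hold together with probability at least $1-n^{-2}$. After replacing $x$ by $-x$ if necessary, Lemma~\ref{le:init} gives $\|z^0-x\|\le1/10$. Since $3\eta\le1/20$, Lemma~\ref{le:step} keeps all iterates in this ball, and induction gives \eqref{eq:rate}. Finally, for $Z\in\cZ$,
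\begin{equation}\label{eq:BZ}
\ip ZE=\ip{B_Z}{\hat M-M},\qquad B_Z:=\alpha^{-1}\cP_0(UZU^\top),\qquad \|B_Z\|_F\le2n/\sqrt D,
\end{equation}
by \eqref{eq:alpha} and \eqref{eq:rip}. This proves the bound on $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition on $U$ in the event of Theorem~\ref{thm:up} and on the $g_i$. The matrix $B_Z$ is invariant, so \eqref{eq:BZ} becomes
\[
\ip ZE=\frac{2\sigma}m\sum_{i=1}^m\xi_i^\top B_Z\rho(g_i)f+\frac{\sigma^2}m\sum_{i=1}^m\xi_i^\top B_Z\xi_i .
\]
The first sum is Gaussian. The second is a centered Gaussian quadratic form, because $\tr B_Z=0$. For $1\le s\le m$, the Gaussian tail bound and the Hanson--Wright inequality \cite{rv} give
\[
|\ip ZE|\le C\frac n{\sqrt D}(\sigma+\sigma^2)\sqrt{s/m}
\]
with probability at least $1-4e^{-s}$. Apply this with $s=C\log n$ to the matrices $e_je_j^\top$. Apply it with $s=Ck\log n$ to the net of Lemma~\ref{le:net}, noting that $\eta$ is at most twice the maximum over the net. Under the stated bound on $m$, we get $\eta_\infty\le\theta$ and $\eta\le\epsilon/200$ with probability at least $1-n^{-2}$. Now use \eqref{eq:rate}.
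\end{proof}

\section{Proof of Theorem~\ref{thm:low}}\label{sec:pf2}

Let $\cY_j$ be the space of spherical harmonics of degree $j$, of dimension $a_j$. Let $\Gamma_j$ be its zonal polynomial, normalized by $\Gamma_j(1)=1$; see Lemma~\ref{le:harm}. For independent copies $x,x'$ of the signal, put
\[
\gamma_j:=\E\,\Gamma_j(\ip x{x'}) .
\]
The first lemma separates the effect of the group from that of the signal distribution.

\begin{lemma}\label{le:adv}
For every $\varphi$ as in Theorem~\ref{thm:low},
\[
|\E_{\mathbb P}\varphi-\E_{\mathbb Q}\varphi|^2\le\operatorname{Var}_{\mathbb Q}(\varphi)\sum_{j=1}^q\gamma_j\dim\cY_j^H,
\]
where $\cY_j^H$ is the subspace of harmonics invariant under the group \eqref{eq:H}.
\end{lemma}

\begin{proof}
Let $K=\sum_{j=0}^qa_j\Gamma_j$. We first claim that any polynomial $\phi(U)$ of degree at most $q$ and any unit vectors $x,f$ satisfy
\begin{equation}\label{eq:rep}
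\E[\phi(U)\mid Ux=f]=\E_U\big[\phi(U)K(\ip{Ux}f)\big].
\end{equation}
Indeed, $\phi$ is a combination of matrix coefficients of $(\R^n)^{\otimes i}$ with $i\le q$. For $j>q$, the irreducible space $\cY_j$ does not occur in these representations. To see this, note that a planar rotation acts with frequency $j$ on the harmonic $(f_1+\sqrt{-1}f_2)^j$, and with frequencies at most $i$ on $(\R^n)^{\otimes i}$. By Schur orthogonality, $\E[\phi(U)\psi(Ux)]=0$ for all $\psi\in\cY_j$ with $j>q$. The left side of \eqref{eq:rep} is thus a continuous function of $f$ lying in $\bigoplus_{j\le q}\cY_j$. The kernel $K$ reproduces that space, which proves the claim.

Under $\mathbb P$, the vector $f=Ux$ is uniform and independent of $x$. Apply \eqref{eq:rep} with $\phi=\varphi(\cdot,M(f))$. Then replace $f$ by $Qf$, with $Q$ Haar distributed on $H$. This changes neither the law of $f$ nor $M(f)$, so
\[
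\E_{\mathbb P}\varphi=\E_{U,f}\big[\varphi(U,M(f))\,\Lambda(U,f)\big],\qquad \Lambda(U,f):=\E_{x,Q}K(\ip{Ux}{Qf}),
\]
where $U$ and $f$ are now independent. All expectations exist, since the $L^2$ and supremum norms are equivalent on polynomials of bounded degree on $O(n)$.

The term $j=0$ of $\Lambda$ equals $1$, and the other terms have mean zero. By the Cauchy--Schwarz inequality, it remains to compute $\E(\Lambda-1)^2$. Lemma~\ref{le:harm}(b) gives
\[
\E(\Lambda-1)^2=\sum_{j=1}^q\gamma_j\;\E_{f,Q}\big[a_j\Gamma_j(\ip f{Qf})\big].
\]
By Lemma~\ref{le:harm}(a), the average of $a_j\Gamma_j(\ip f{Qf})$ over $f$ is the trace of $Q$ on $\cY_j$. The average of this trace over $H$ is $\dim\cY_j^H$.
\end{proof}

\begin{lemma}\label{le:cum}
If $\tau\le1$, then $\gamma_2=0$, and every even $j\ge4$ satisfies
\[
0\le D^{j/2}\gamma_j\le(4j^4\sqrt\tau)^j .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection onto traceless symmetric tensors of order $j$. By Lemma~\ref{le:harm}(c),
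\begin{equation}\label{eq:gam}
0\le\gamma_j\le2^j\|\Pi_j\E x^{\otimes j}\|_F^2 .
\end{equation}
Let $\kappa_b$ be the cumulant tensor of $x$ of order $b$. The moment $\E x^{\otimes j}$ is the sum, over the at most $j^j$ set partitions of $\{1,\dots,j\}$, of the tensor products of the cumulants indexed by the blocks. Odd cumulants vanish by symmetry. By \eqref{eq:prior}, $\kappa_2=I/n$, and $\Pi_j$ annihilates every product containing a factor $I$. Only partitions whose blocks all have even size at least $4$ survive. In particular, $\gamma_2=0$.

We next bound $\kappa_b$. Write $s_i=n_i/n\le2/k$, and let $v_i'$ be an independent copy of $v_i$. For even $r\ge2$,
\[
\|\E v_i^{\otimes r}\|_F^2=\E\ip{v_i}{v_i'}^r\le s_i^{r-2}\,\E\ip{v_i}{v_i'}^2=s_i^{r-2}\frac{n_i}{n^2}=\frac{s_i^r}{n_i}.
\]
The cumulant of $v_i$ of order $b$ is a combination of products of such moments, with coefficients $\pm(|\pi|-1)!$ indexed by set partitions $\pi$. The absolute values of these coefficients sum to at most $b^b$. The squared norm of this cumulant is therefore at most $b^{2b}s_i^b/n_i=b^{2b}s_i^{b-1}/n$.

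Cumulants of independent vectors add, and those of different groups are orthogonal. Since $\sum_is_i=1$, we obtain $\|\kappa_b\|_F^2\le b^{2b}(2/k)^{b-2}/n$. For $b\ge4$ it follows that
\[
D^{b/2}\|\kappa_b\|_F^2\le(2b^2)^b\,\frac{D^2}{k^2n}\Big(\frac D{k^2}\Big)^{(b-4)/2}\le(2b^2)^b\tau^{b-2}\le(2b^2\sqrt\tau)^b .
\]
The product of these bounds over the blocks of a surviving partition is at most $(2j^2\sqrt\tau)^j$. The triangle inequality in \eqref{eq:gam} now gives $D^{j/2}\gamma_j\le2^jj^{2j}(2j^2\sqrt\tau)^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Lemma~\ref{le:fft}, $\cY_j^H=0$ for odd $j$, and $\dim\cY_j^H\le D^{j/2}$ for even $j$. The hypothesis gives $4q^4\sqrt\tau\le1/2$. Lemma~\ref{le:cum} then yields
\[
\sum_{j=1}^q\gamma_j\dim\cY_j^H\le\sum_{j\ge4}(4q^4\sqrt\tau)^j\le512\,q^{16}\tau^2 .
\]
Apply Lemma~\ref{le:adv}, and note that $\sqrt{512}<23$.
\end{proof}

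\begin{proof}[Proof of Proposition~\ref{prop}]
Factor the Gram matrices to obtain a vector $f'$ with $M(f')=M(f)$. Let $f_0$ and $f_0'$ be the projections of $f$ and $f'$ onto the fixed subspace of $G$. The compression of $M$ to that subspace is $f_0f_0^\top$, so $f_0'=\pm f_0$.

Suppose first that $f_0'=f_0$. For Haar $g$, the vectors $w=\rho(g)f-f_0$ and $w'=\rho(g)f'-f_0$ are centered, lie in the unit ball, and have equal second moments. Let $\ell$ and $\ell'$ be the densities of $w+\sigma\xi$ and $w'+\sigma\xi$ with respect to $\mathcal N(0,\sigma^2I)$. Jensen's inequality gives $\ell'\ge e^{-1/2}$. The $\chi^2$ divergence between the two laws is therefore at most
\[
e^{1/2}\,\E(\ell-\ell')^2=e^{1/2}\sum_{j\ge3}\frac{\|\E w^{\otimes j}-\E w'^{\otimes j}\|_F^2}{\sigma^{2j}j!}\le\frac{4e^{1/2}(e-5/2)}{\sigma^6}\le\frac2{\sigma^6}.
\]
By Pinsker's inequality, $m$ observations of $f$ and of $f'$ are within total variation distance $\sqrt{m/\sigma^6}$.

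In general, simulate the observations from $f'$ multiplied by a single uniform random sign. They are then within the same distance of observations of $Ux$ multiplied by a uniform random sign. Neither the law of $x$ nor $\dist(\cdot,x)$ is affected by that sign.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Diagonal screening followed by hard thresholding inverts the second moment of any compact group action, in a random basis, up to sparsity $\sqrt D/\log n$. For $D=O(n)$, low-degree polynomials cannot go beyond this level by more than polylogarithmic factors. This range includes alignment over every finite group in its regular representation and the standard cryo-EM model.

Several questions remain. The two bounds differ by a factor $\sqrt{D/n}$ when $D\gg n$. Theorem~\ref{thm:up} holds for each fixed signal, and a guarantee for all sparse signals at once would be of interest. Fixed bases such as wavelets are not covered. It would also be valuable to support Theorem~\ref{thm:low} by a reduction from a standard average-case problem.

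\section*{Appendix: Supporting Lemmas}

\begin{lemma}[\cite{as,meckes}]\label{le:mom}
Let $U$ be Haar distributed on $O(n)$. Let $F$ be locally Lipschitz and depend only on the restriction of $U$ to a fixed proper subspace. Let $|\nabla F|$ be its local Lipschitz constant for the Frobenius metric. Then, for $p\ge2$,
\[
\|F-\E F\|_{L^p}\le C\sqrt{p/n}\;\big\|\,|\nabla F|\,\big\|_{L^p}.
\]
In particular, this holds for functions of a uniform unit vector.
\end{lemma}

This is the Aida--Stroock moment inequality applied to the logarithmic Sobolev inequality on $SO(n)$, whose constant is $O(1/n)$. The restriction of $U$ to a proper subspace has the same law under $O(n)$ and $SO(n)$.

\begin{lemma}[cf.\ \cite{cp}]\label{le:net}
There is a subset $\mathcal N\subset\cZ$ with $|\mathcal N|\le n^{Ck}$ such that every $Z\in\cZ$ can be written as $\bar Z+t_1Z_1+t_2Z_2$, with $\bar Z\in\mathcal N$, $Z_1,Z_2\in\cZ$ and $|t_1|+|t_2|\le0.002$.
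\end{lemma}

\begin{proof}
There are at most $n^{3k}$ supports of size $3k$. On each, a member of $\cZ$ is a Lipschitz function of four unit vectors in $\R^{3k}$ and four numbers in $[-1,1]$. Each support therefore admits a $10^{-3}$-net of size $C^k$. The difference $Z-\bar Z$ has the same support and rank at most $8$. Split its spectral decomposition into two halves.
\end{proof}

\begin{lemma}[Spherical harmonics; see \cite{dx}]\label{le:harm}
The spaces $\cY_j$ are pairwise inequivalent, absolutely irreducible representations of $O(n)$, and they span a dense subspace of $L^2$ of the sphere. For unit vectors $x,x',f,f'$, the following hold.
\begin{enumerate}
\item[(a)] $a_j\Gamma_j(\ip f{f'})=\sum_i\psi_i(f)\psi_i(f')$ for any basis $(\psi_i)$ of $\cY_j$ that is orthonormal for the uniform probability measure.
\item[(b)] $\E_U\big[\Gamma_i(\ip{Ux}f)\Gamma_j(\ip{Ux'}{f'})\big]=\mathbf 1_{\{i=j\}}\,\Gamma_j(\ip x{x'})\Gamma_j(\ip f{f'})/a_j$.
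\item[(c)] $\Gamma_j(\ip x{x'})=\ell_j\ip{\Pi_jx^{\otimes j}}{\Pi_jx'^{\otimes j}}$, where
$\ell_j=\prod_{i=0}^{j-1}\frac{n-2+2i}{n-2+i}\le2^j$ is the leading coefficient of $\Gamma_j$.
\end{enumerate}
\end{lemma}

Part (a) is the addition formula, and (b) follows from it by Schur orthogonality. In (c), the inner product of the two tensors is a zonal harmonic of degree $j$ that is monic in $\ip x{x'}$.

\begin{lemma}[First fundamental theorem; see \cite{gw}]\label{le:fft}
The algebra of real polynomials in $(X_\ell)_\ell$ that are invariant under the group $H$ in \eqref{eq:H} is generated by the $D$ real coordinates of the Gram matrices $X_\ell^*X_\ell$. Hence the homogeneous invariants of degree $j$ vanish for odd $j$, and span a space of dimension at most $D^{j/2}$ for even $j$.
\end{lemma}

\end{document}
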